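\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Core}{\mathrm{Core}}
\newcommand{\Int}{\mathrm{Int}\,}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Weinstein stabilizations without Lagrangian caps]
{Weinstein structures on stabilized convex symplectic manifolds
without Lagrangian caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Eliashberg--Ogawa--Yoshiyasu theorem on
stabilized convex symplectic manifolds. An explicit rotation of a loose chart
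replaces both the $h$-principle for Lagrangian caps and its parametric version.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Convex symplectic manifolds}

Let $(X,\om=d\lambda)$ be an exact symplectic manifold. Its {\em Liouville
field} $Z$ is defined by $\iota(Z)\om=\lambda$, and we write $Z^t$ for the flow
of $Z$. A {\em Liouville domain} is a compact exact symplectic manifold $N$
whose Liouville field points out of $\p N$. Following \cite{EG91}, we call $X$
{\em convex} if $Z$ is complete and $X$ is exhausted by Liouville domains
$X_1\subset X_2\subset\cdots$. The {\em cores} of $N$ and $X$ are
\[
\Core(N)=\bigcap_{t>0}Z^{-t}(N),\qquad \Core(X)=\bigcup_j\Core(X_j).
\]
An embedding $f\colon(N,\lambda)\to(M,\lambda_M)$ is {\em exact} if
$f^*\lambda_M-\lambda$ is an exact form. A path of exact embeddings of a
compact domain of codimension $0$ is always induced by a compactly supported
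Hamiltonian isotopy of $M$.

\subsection{Weinstein manifolds}

A convex symplectic manifold is {\em Weinstein} if, for a suitable $\lambda$,
the field $Z$ is gradient-like for an exhausting Morse function $\phi$. The
regular sublevel sets of $\phi$ are {\em Weinstein domains}. The core of such a
domain is the union of the stable manifolds of its critical points, and these
are isotropic \cite{CE12}. So a Weinstein manifold of dimension $2n$ has
{\em Morse type $\leq n$}: it carries an exhausting Morse function with no
critical points of index $>n$. McDuff \cite{Mc91} showed that general convex
manifolds need not have this property.

\subsection{Main results}

Our aim is a simpler proof of the following theorem.

\begin{theorem}[Eliashberg--Ogawa--Yoshiyasu \cite{EOY}]\label{thm:stab}
If $V$ is a convex symplectic manifold of dimension $2n-2\geq2$ and of Morse
type $\leq n$, then $V\times\R^2$ is Weinstein. For $n\geq3$ it is
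symplectomorphic to a flexible Weinstein manifold.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The proof in \cite{EOY} rests on two embedding theorems for flexible
Weinstein domains. The first comes from the theory of Lagrangian caps of
Eliashberg and Murphy \cite{EM13}. The second is its parametric version, quoted
from a forthcoming paper of Eliashberg, Lazarev and Murphy which to our
knowledge has not appeared. We use neither. Their place is taken by the
construction in Section~\ref{sec:loose}, which involves no Lagrangian
immersions, no Whitney trick and no families.
\item The $h$-principles that we quote are those of Murphy,
Cieliebak--Eliashberg and Gromov, see Theorems~\ref{thm:Murphy}, \ref{thm:CE}
and~\ref{thm:Gromov}. All three underlie the original proof as well.
\end{enumerate}
\end{remark}

The argument also gives the more general theorem of \cite{EOY}. Call a subset
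$S$ of a manifold $\Sigma$ {\em non-enclosing} if it does not contain the
frontier of any non-empty relatively compact open set $\Omega\subset\Sigma$.
Call a subset $T$ of a symplectic manifold {\em thin} if each of its points has
an open neighborhood $U$ such that $T\cap U$ is a non-enclosing subset of a
symplectic submanifold $\Sigma\subset U$ which is closed in $U$ and has
positive codimension. One may always shrink $U$, and subsets of thin sets are
thin. A submanifold of positive codimension in such a $\Sigma$ is thin. In
particular, so is any isotropic submanifold which is not Lagrangian. A set is
{\em thinly filtered} if it is a finite or countable union of thin sets $C_i$
such that every $C_1\cup\dots\cup C_j$ is compact.

\begin{theorem}\label{thm:general}
A convex symplectic manifold of dimension $2n\geq6$ and Morse type $\leq n$
whose core is thinly filtered is symplectomorphic to a flexible Weinstein
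manifold.
\end{theorem}

This contains \cite[Theorem 1.3]{EOY}. There, in place of the non-enclosing
condition, every compact $B\subset S$ is required to have arbitrarily small
open neighborhoods whose complements in $\Sigma$ have no compact components.
That fails for $B=\p\Omega$, so such sets $S$ are non-enclosing.

Both theorems follow from an embedding theorem. A {\em formal embedding}
$F=(f,\Phi_t)$ of one symplectic manifold into another consists of a smooth
embedding $f$ and a path $\Phi_t$ of monomorphisms of tangent bundles covering
$f$, such that $\Phi_0=df$ and $\Phi_1$ preserves the symplectic forms. It is
{\em genuine} where $\Phi_t\equiv df$, and {\em exact} where in addition $f$ is
exact. A {\em formal isotopy} is a path of formal embeddings.

\begin{theorem}\label{thm:emb}
Let $N$ be a Liouville domain and $M$ a convex symplectic manifold, both of
dimension $2n\geq6$. Assume either that $\Core(N)$ is thinly filtered or that
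$N$ is a flexible Weinstein domain. Then
\begin{enumerate}
\item every formal embedding $N\to M$ is formally isotopic to an exact one;
\item formally isotopic exact embeddings $N\to M$ differ by a compactly
supported Hamiltonian diffeomorphism of $M$.
\end{enumerate}
\end{theorem}

The thin case is essentially contained in \cite{EOY}, and we follow that paper
in deriving it from Gromov's theorem. The passage from embeddings to a
symplectomorphism is Mazur's trick \cite{Ma61}, as used in \cite{EG91,EOY}. The
flexible case is what \cite{EOY} quotes from the theory of caps. Our
contribution is that {\em the flexible case reduces to the thin one}: away from
the earlier handles, the core of a loose handle can be pushed into an
arbitrarily small neighborhood of a fixed thin set.

The idea of moving a loose Legendrian close to a non-Legendrian submanifold, in
order to borrow the flexibility of the latter, appears in the work of Nakamura
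\cite{Na21}; see also Dimitroglou Rizell and Sullivan \cite{DS22}. In dimension
four, Dimitroglou Rizell \cite{DR24} approximates totally real concordances by
Lagrangian ones with stabilized ends. That failing to be Lagrangian at a single
point already makes a submanifold flexible was observed, for displacement
problems, by Laudenbach and Sikorav \cite{LS94}.

\subsection*{Plan of the paper}

Section~\ref{sec:flex} lists what we need about loose Legendrians and flexible
Weinstein manifolds. In Section~\ref{sec:thin} we apply Gromov's $h$-principle
near thin sets. Section~\ref{sec:loose} contains the new construction.
Theorem~\ref{thm:emb} is proved in Section~\ref{sec:proof1}, and
Theorems~\ref{thm:general} and~\ref{thm:stab} in Section~\ref{sec:proof2}.

\section{Recollections on flexibility}\label{sec:flex}

\subsection{Loose Legendrians}\label{sec:model}

Let $m=n-1\geq2$, and give $J^1\R^m$ coordinates $(x,\eta,z)$ and the contact
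form $dz-\eta\,dx$. A connected Legendrian $\Lambda\subset Y^{2m+1}$ is
{\em loose} if there is a chart $J^1\R^m\subset Y$ which it meets in a certain
model $\Lambda_0$, namely the stabilization of the zero section over a domain
of Euler characteristic $0$; see \cite{Mu12} and \cite[Section 2]{EM13}. The
model is obtained from the zero section by a compactly supported smooth
isotopy. After a contact dilation, this isotopy has compact support in
\[
Q=\{|x|<1,\ |\eta|<1,\ |z|<1\},
\]
and $\Lambda_0\cap Q$ is loose in $Q$.

\begin{theorem}[Murphy \cite{Mu12}]\label{thm:Murphy}
Let $\Lambda$ be a connected, properly embedded loose Legendrian in a contact
manifold of dimension $\geq5$, and let $\Lambda'$ be obtained from $\Lambda$ by
a compactly supported smooth isotopy. Then $\Lambda$ can be moved into any
given neighborhood of $\Lambda'$ by a compactly supported contact isotopy.
\end{theorem}

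This is the $C^0$-density of loose Legendrians in a formal class combined with
their uniqueness in that class; see also \cite[Chapter 7]{CE12} and the summary
in \cite[Proposition 2.1]{EM13}.

\subsection{Flexible Weinstein structures}

We only use Morse functions with distinct critical values. A Weinstein manifold
or domain of dimension $2n\geq6$ is then {\em flexible} if the stable manifold
of each critical point of index $n$ meets a regular level just below that point
in a loose Legendrian sphere.

\begin{theorem}[{Cieliebak--Eliashberg \cite[Chapter 13]{CE12}}]\label{thm:CE}
Let $\phi$ be an exhausting Morse function on a manifold of dimension
$2n\geq6$, with all indices $\leq n$. Then every homotopy class of
non-degenerate $2$-forms contains the symplectic form of a flexible Weinstein
structure with Morse function $\phi$.
\end{theorem}

\section{$h$-principle near thin sets}\label{sec:thin}

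Let $I=[0,1]$ and $k\in\{0,1\}$, so that $I^k$ is a point or an interval. We
use Gromov's $h$-principle for symplectic embeddings of open manifolds in its
relative and one-parametric form; compare \cite[Theorem 3.1]{EOY}.
Neighborhoods are always understood to be independent of the parameter.

\begin{theorem}[{Gromov \cite[3.4.2]{Gr86}, see also \cite[12.1]{EM02}}]
\label{thm:Gromov}
Let $\Sigma$ and $M$ be symplectic manifolds with $\dim\Sigma<\dim M$. Let
$A\subset\Sigma$ be closed and non-enclosing, and let $\Sigma_0\subset\Sigma$
be compact. Let $F_\tau\colon\Sigma\to M$, $\tau\in I^k$, be formal embeddings
which are genuine near $A$, and genuine everywhere for $\tau$ near $\p I^k$.
Suppose that $f_\tau^*\om_M-\om_\Sigma$ has a primitive vanishing near $A$.
Then, over a neighborhood of $A\cup\Sigma_0$, the $F_\tau$ can be deformed
simultaneously to genuine embeddings, by a deformation which is fixed near $A$
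and for $\tau$ near $\p I^k$.
\end{theorem}

Now let $(N,\lambda)$ be a Liouville domain and $(M,\lambda_M)$ an exact
symplectic manifold of the same dimension. By a {\em family} we mean formal
embeddings $F_\tau\colon N\to M$, $\tau\in I^k$, which are exact on all of $N$
for $\tau$ near $\p I^k$. Homotopies of families are fixed for $\tau$ near
$\p I^k$.

\begin{lemma}\label{lem:thin}
Let $A\subset K\subset\Int N$ be compact sets such that $K\setminus A$ is thin.
A family which is exact near $A$ is homotopic to one which is exact near $K$.
\end{lemma}

\begin{proof}
Cover $K$ by a compact neighborhood of $A$ in $K$ near which the family is
exact, and by finitely many compact sets $B\subset K$, each contained in an
open set $U$ for which $K\cap U\subset\Sigma$ is as in the definition of
thinness. We take $U$ so small that the symplectic normal bundle of $\Sigma$ is
trivial. By induction it is enough to pass from an arbitrary compact set
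$A\subset K$ to $A\cup B$. Fix a compact domain $\Sigma_0\subset\Sigma$
containing $B$.

After composing with a Hamiltonian isotopy of $M$, which we undo at the end,
$f_\tau$ is independent of $\tau$ near $A$. Choose functions $G_\tau$ on $N$
such that
\[
\theta_\tau=f_\tau^*\lambda_M-\lambda-dG_\tau
\]
vanishes near $A$, and vanishes identically for $\tau$ near $\p I^k$.

{\bf Step 1.} {\em Making the family genuine near $A\cup\Sigma_0$.}
Apply Theorem~\ref{thm:Gromov} to $F_\tau|_\Sigma$ and $A\cap\Sigma$, with
target $M\setminus f_\tau(A\setminus U)$. The resulting deformation is
stationary near $A\cap\Sigma$ and keeps $A\cup\Sigma_0$ embedded. By isotopy
extension and homotopy lifting, its germ along $\Sigma_0$ extends to a homotopy
of the family $F_\tau$ fixed near $A$. Afterwards the paths $\Phi_t$ are
constant on $T\Sigma$ near $\Sigma_0$. Realize these paths by an isotopy of
tubular neighborhoods, so that $df_\tau$ becomes symplectic along $\Sigma$ near
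$\Sigma_0$, and apply Moser's argument. These two operations, which make up the
symplectic neighborhood theorem, are trivial wherever $F_\tau$ was already
genuine.

{\bf Step 2.} {\em Exactness.}
The new forms $\theta_\tau$ are closed near $A\cup\Sigma_0$. They vanish near
$A$, and hence near a compact domain $A_0\subset\Sigma_0$ which is a
neighborhood of $A\cap\Sigma_0$. It suffices to kill their classes in
$H^1(\Sigma_0,A_0;\R)$. Write these as a finite sum of terms $c(\tau)[du]$,
where $u\colon\Sigma_0\to\R/2\pi\Z$ vanishes near $A_0$ and $c$ vanishes near
$\p I^k$. We remove one term at a time by a variant of Gromov's twisting.

Identify a neighborhood of $\Sigma_0$ symplectically with a neighborhood of
$\Sigma_0\times0$ in $\Sigma\times\R^{2l}$, and let $(\xi,\zeta)$ be the
coordinates on the first factor $\R^2$ of $\R^{2l}$. Let $\kappa(\tau)$ vanish
near $\p I^k$ and equal $1$ on the support of $c$. For a large integer $j$ put
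\[
w_\tau=j^{-1/2}\bigl(\kappa(\tau)\sin ju,\ 2c(\tau)(\cos ju-1)\bigr)
\colon\Sigma_0\to\R^2 .
\]
This map has rank $\leq1$. So the graphs of $tw_\tau$, $t\in I$, form a
$C^0$-small symplectic isotopy of $\Sigma_0$, fixed near $A_0$ and for $\tau$
near $\p I^k$. Since
\[
w_\tau^*(\xi\,d\zeta)=-2c\sin^2(ju)\,du
=-c\,du+d\Bigl(\frac{c}{2j}\sin2ju\Bigr),
\]
precomposing $f_\tau$ with this isotopy subtracts $c(\tau)[du]$ from the class
of $\theta_\tau$. We extend this deformation from $\Sigma_0$ to $N$ as in
Step 1.
\end{proof}

\section{Loose handles vs thin sets}\label{sec:loose}

\subsection{Spinning a loose cone}

Let $(x,s)$ be coordinates on $\R^m\times(0,\infty)$ and $(y,p)$ the dual
coordinates. The substitution $\eta=y/s$, $z=p$ identifies
\[
\bigl(T^*(\R^m\times(0,\infty)),\ s\,dp-y\,dx\bigr)
\]
with the symplectization of $J^1\R^m$. The Liouville flow rescales $(s,y)$. Let
$L$ be the Lagrangian cone over $\Lambda_0$. Over $\{|x|\geq1\}$ it is the zero
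section.

Let $v=(-x_2,x_1,0,\dots,0)$, and let $\rho_t$ be the rotations of $\R^m$ which
this field generates. Put $a(x)=\exp\bigl(1/(4|x|^2-1)\bigr)$ for $|x|<1/2$ and
$a(x)=0$ otherwise. The function
\[
b(x)=a(x)(x_1^2+x_2^2)
\]
is $\rho_t$-invariant. Fix a function $\chi(s)$ supported in $(1/2,3)$ and
equal to $\log s$ on $[1,2]$, and set
\[
R=2+\max|s\chi'(s)|,\qquad P=\{|x|\leq1,\ s\leq7,\ |y|\leq s,\ |p|\leq R\}.
\]

\begin{lemma}\label{lem:spin}
For every $\eps>0$ there is a Hamiltonian isotopy, compactly supported in any
given neighborhood of $P$, which takes $L$ to a Lagrangian $L_\eps$ such that
$L_\eps\setminus P=L\setminus P$ and
\[
|y|<\eps,\quad |p-b(x)|<\eps\qquad\text{on }L_\eps\cap\{1\leq s\leq2\}.
\]
\end{lemma}

What matters is that $P$, $b$ and the window $\{1\leq s\leq2\}$ do not depend
on $\eps$. Murphy's theorem alone disturbs a piece of the cone whose length is
not controlled. We shrink that piece by the Liouville flow and stretch the
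window back. The stretching flattens the Lagrangian, and a fast rotation
compensates for this.

\begin{proof}
{\bf Step 1.} {\em Approximating and shrinking.}
On the section $\{\eta=av,\ z=0\}$ we have $\eta\cdot v=b$. By
Theorem~\ref{thm:Murphy}, a contact isotopy with compact support in $Q$ takes
$\Lambda_0$ to a Legendrian $\Lambda_1$ on which
\begin{equation}\label{eq:momentum}
|\eta\cdot v-b|<\eps/2 .
\end{equation}
Lift this isotopy to the symplectization and cut off its Hamiltonian outside a
long compact $s$-interval. We get a Hamiltonian isotopy, compactly supported in
the cone over $Q$, after which $L$ agrees with the cone over $\Lambda_1$ in
$\{1\leq s\leq2\}$. Conjugate it by the map $(s,y)\mapsto(\delta s,\delta y)$,
which preserves both cones. For small $\delta<\min(1,\eps)/2$ the conjugated
isotopy is supported in $P$. It takes $L$ to a Lagrangian $L'$ which agrees
with the cone over $\Lambda_1$ in $\{\delta\leq s\leq2\delta\}$ and satisfies
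$|y|\leq s$, $|p|\leq1$ everywhere.

{\bf Step 2.} {\em Stretching and spinning.}
Choose a diffeomorphism $\varphi$ of $(0,\infty)$ with $\varphi(s)\leq s$ and
$0<\varphi'\leq2$, such that $\varphi(s)=\delta s$ on $[1/2,3]$, and
$\varphi(s)=s$ for $s$ near $0$ and for $s\geq7$. Define
\[
\gamma(x,s)=\bigl(\rho_{\chi(s)/\delta}(x),\ \varphi(s)\bigr),
\qquad L_\eps=\gamma^*L' .
\]
The symplectomorphism $\gamma^*$ sends a covector $(y,p)$ at $\gamma(x,s)$ to
the covector
\[
\tilde y=\rho_{-\chi(s)/\delta}(y),\qquad
\tilde p=\varphi'(s)\,p+\delta^{-1}\chi'(s)\,y\cdot v
\]
at $(x,s)$, where $v$ is evaluated at $\rho_{\chi(s)/\delta}(x)$.

Since $\gamma$ preserves $|x|$ and is the identity for $s\geq7$, we have
$L_\eps=L$ wherever $|x|>1$ or $s>7$. At the remaining points,
$|y|\leq\varphi(s)$ and $|p|\leq1$ give $|\tilde y|\leq s$ and
$|\tilde p|\leq2+|s\chi'(s)|\leq R$. Hence $L_\eps\setminus P=L\setminus P$.

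For $1\leq s\leq2$ we have $\chi'(s)=1/s$ and $(y,p)=(\delta s\eta,z)$, where
$(\rho_{\chi(s)/\delta}(x),\eta,z)\in\Lambda_1$. Therefore
\[
|\tilde y|\leq2\delta,\qquad \tilde p=\delta z+\eta\cdot v .
\]
The required estimates follow from \eqref{eq:momentum} and the invariance
of $b$.

{\bf Step 3.} {\em The support.}
Join the identity to $\gamma$ by first deforming $s$ linearly to $\varphi(s)$,
and then increasing the angle linearly from $0$ to $\chi(s)/\delta$. The bounds
of Step 2 hold throughout, so the moving Lagrangian agrees with $L$ outside
$P$. The Hamiltonian of the lifted isotopy vanishes on the zero section, for
$s$ near $0$, and for $s\geq7$. Thus its restriction to the moving Lagrangian
is supported in a compact subset of $P$. Cutting the Hamiltonian off outside a
neighborhood of this subset does not change that restriction, and so does not
change the motion of the Lagrangian as a set.
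\end{proof}

\subsection{Pushing a handle to a thin set}

Lemma~\ref{lem:spin} opens a small non-Lagrangian hole in a core disc. We now
enlarge this hole until it covers the handle.

\begin{proposition}\label{prop:push}
Let $N$ be a Weinstein domain of dimension $2n\geq6$ whose highest critical
point has index $n$ and a loose attaching sphere. Let $N'$ be a sublevel set
just below this point, and let $A=Z^{-t}(N')$ for some $t\geq0$. Then there is
a compact set $K\subset\Int N$ such that
\begin{enumerate}
\item $K\setminus A$ is thin;
\item $\Core(N)$ can be moved into any neighborhood of $K$ by a Hamiltonian
isotopy with compact support in $\Int N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D$ be the stable manifold of the highest critical point. Then
$\Core(N)=\Core(A)\cup D$, and $E=D\setminus\Int A$ is a closed disc with loose
boundary in $\p A$. The Liouville flow identifies $A\setminus\Core(A)$ with the
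negative half of the symplectization of $\p A$. Take a chart
$J^1\R^m\subset\p A$ for $\p E$ as in Section~\ref{sec:model}. The set $P$ is a
truncated cone over a compact subset of this chart. So by flowing backwards we
can identify a neighborhood of $P$ with an open subset of $\Int A$, in which
$\Core(N)$ coincides with $L$. This only multiplies the symplectic form by a
constant.

Let $\Gamma=\{y=0,\ p=b(x),\ |x|\leq1,\ 1\leq s\leq2\}\subset P$, and put
\[
K_0=\bigl(\Core(N)\setminus P\bigr)\ \cup\ \bigl(P\setminus\{1<s<2\}\bigr)
\ \cup\ \Gamma .
\]
This set is compact, since $P$ accumulates only on $\Core(A)$ as $s\to0$. By
Lemma~\ref{lem:spin} it has property (2).

Let $\Delta$ be a small open ball in the zero section centered at
$x=(1/2,0,\dots,0)$, $s=3/2$, and let $\Delta'=\Delta\cap\{|x|<1/2\}$. On
$\Delta'$ we have $b>0$ and
\[
\frac{\p b}{\p x_1}
=2x_1a\cdot\Bigl(1-\frac{4(x_1^2+x_2^2)}{(1-4|x|^2)^2}\Bigr)<0 .
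\]
Up to sign this derivative is the Poisson bracket of $y_1$ and $p-b(x)$. So
over $\Delta'$ the equations $y_1=0$, $p=b(x)$ define a symplectic submanifold
of dimension $2n-2$. It contains the part $T$ of $\Gamma$ lying over $\Delta'$,
and $\dim T=n<2n-2$. Hence $T$ is thin.

Consider the Lagrangian submanifold
\[
D^+=(D\setminus P)\ \cup\ \{y=0,\ p=0,\ 1/2<|x|\leq1,\ 1<s<2\}\ \cup\ \Delta .
\]
It is connected: every point of $D\setminus P$ flows to the critical point
within $D\setminus P$, and the other two pieces continue $D\setminus P$ along
the zero section. By construction $K_0\cap D^+=D^+\setminus\Delta'$, and $D^+$
has a neighborhood $U\subset\Int N$ with $K_0\cap U\subset D^+\cup T$.

Since $E$ is a disc in the connected manifold $D^+$, there is a compactly
supported diffeotopy $h_t$ of $D^+$ with $h_1(\Delta')\supset E$. Extend it, by
cutting off its cotangent lift, to a Hamiltonian isotopy with compact support
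in $U$. The set $K=h_1(K_0)$ still has property (2). The points of
$K_0\setminus(D^+\cup T)$ lie in $A$ and are not moved, while
$h_1(D^+\setminus\Delta')\subset D^+\setminus E\subset A$. Thus $K\setminus A$
is contained in the thin set $h_1(T)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:emb}}\label{sec:proof1}

We first show that every family $F_\tau\colon N\to M$ is homotopic to one which
is exact near $C=\Core(N)$.

{\bf Step 1.} {\em The thin case.}
Let $C=\bigcup C_j$ be thinly filtered, and put $A_0=\emptyset$. Suppose that
the family is exact near a compact set $A_{j-1}\subset C$ containing
$C_1,\dots,C_{j-1}$. Lemma~\ref{lem:thin} makes it exact near the compact set
$A_{j-1}\cup C_j$, and hence near a compact neighborhood $A_j$ of this set in
$C$. The interiors of the $A_j$ form an increasing open cover of $C$, so
$A_j=C$ after finitely many steps.

{\bf Step 2.} {\em The flexible case.}
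Let $\emptyset=N_0\subset N_1\subset\dots\subset N_r=N$ be regular sublevel
sets, each containing one more critical point than the previous one. Suppose
that the family is exact near $\Core(N_{i-1})$. If the next critical point has
index $<n$, then $\Core(N_i)\setminus\Core(N_{i-1})$ is isotropic and not
Lagrangian. It is therefore thin, and Lemma~\ref{lem:thin} makes the family
exact near $\Core(N_i)$.

If the index is $n$, choose $t$ so large that the family is exact near
$A=Z^{-t}(N_{i-1})$. Let $K\subset N_i$ be given by
Proposition~\ref{prop:push}. By Lemma~\ref{lem:thin}, applied to
$A\subset A\cup K$, we may assume that the family is exact on a neighborhood
$O$ of $K$. Now choose a Hamiltonian isotopy $\psi_t$, compactly supported in
$\Int N_i$, with $\psi_1(\Core(N_i))\subset O$. Let $\kappa\colon I^k\to I$
vanish near $\p I^k$ and equal $1$ whenever $F_\tau$ is not exact on all of
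$N$. Then $F_\tau\circ\psi_{\kappa(\tau)}$ is a family homotopic to $F_\tau$,
and it is exact near $\Core(N_i)$.

{\bf Step 3.} {\em From the core to the domain.}
For a formal embedding $F\colon N\to M$ and $t\geq0$ put
$F^t=Z_M^t\circ F\circ Z^{-t}$. The two flows rescale the Liouville forms by
inverse factors. So $F^t$ is a formal isotopy starting at $F$, and it consists
of exact embeddings if $F$ is exact. If a family $F_\tau$ is exact near $C$,
then $F_\tau^T$ is exact on all of $N$ for large $T$.

For $k=0$ this proves (1). For $k=1$, regard a formal isotopy between exact
embeddings $F_0$ and $F_1$ as a family, and make it exact near $C$. The paths
$F_0^t$, $F_\tau^T$ and $F_1^{T-t}$, where $t\in[0,T]$ and $\tau\in I$, then
join $F_0$ to $F_1$ through exact embeddings. This proves (2).\hfill$\Box$

\section{Proof of Theorems~\ref{thm:general} and~\ref{thm:stab}}
\label{sec:proof2}

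\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $X$ be the given manifold. Theorem~\ref{thm:CE} provides a flexible
Weinstein structure $W$ on the same smooth manifold, whose symplectic form is
homotopic to that of $X$ through non-degenerate forms. This homotopy turns the
identity map into mutually inverse formal embeddings $X\to W$ and $W\to X$.
Call an exact embedding of a domain in one manifold into the other
{\em admissible} if it is formally isotopic to the restriction of one of these.
Below, $X_j\subset X$ are Liouville domains and $W_j\subset W$ are regular
sublevel sets, taken large enough to exhaust $X$ and $W$.
Theorem~\ref{thm:emb} applies to all of them. In particular, each has an
admissible embedding.

Start with any admissible $f_1\colon X_1\to W$. Given an admissible
$f_j\colon X_j\to W$, choose $W_j\supset f_j(X_j)$ and an admissible
$g_j\colon W_j\to X$. Then $g_j\circ f_j$ is formally isotopic to the
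inclusion. By Theorem~\ref{thm:emb}\,(2), after composing $g_j$ with a
Hamiltonian diffeomorphism we have $g_j\circ f_j=\id$. In the same way we find
$X_{j+1}\supset g_j(W_j)$ and an admissible $f_{j+1}\colon X_{j+1}\to W$ with
$f_{j+1}\circ g_j=\id$. On $X_j$ we get
\[
f_{j+1}=f_{j+1}\circ g_j\circ f_j=f_j .
\]
So the $f_j$ define a symplectic embedding $X\to W$. Its image contains every
$W_j$, and hence it is a symplectomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $n\geq3$, and give $\R^2$ the radial Liouville form. Then $V\times\R^2$ is
convex, has Morse type $\leq n$, and has core $\Core(V)\times0$. The set
$\Core(V)$ has measure zero, because the backward Liouville flow contracts
volume. So any non-empty relatively compact open set $\Omega\subset V$ contains
a point outside the core. The forward trajectory of this point avoids the core
and leaves every compact set, so it meets $\p\Omega$ outside the core. Thus
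$\Core(V)$ is non-enclosing in $V$. It follows that the compact sets
$\Core(V_j)\times0$ are thin, where $V_j$ is an exhaustion of $V$ by Liouville
domains, and Theorem~\ref{thm:general} applies.

If $n=2$, then $V$ is an open oriented surface, and so it carries some
Weinstein structure. Every end of a convex surface has infinite area, since the
Liouville flow expands area and maps each component of $V\setminus V_j$ into
itself. Two area forms on an open oriented surface for which all ends have
infinite area are diffeomorphic \cite{GS79}. Hence $V$ is Weinstein, and so is
$V\times\R^2$.
\end{proof}

\end{document}
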